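\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ob}{\operatorname{OB}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\hX}{\widehat X}

\begin{document}

\title{Lyapunov functions and the open books of a divide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an admissible divide on a closed oriented Riemannian surface. Dehornoy and Ozbagci showed that the A'Campo--Ishikawa, Giroux and geodesic open books of $P$ are isotopic, by matching their pages and applying a theorem of Roussarie on foliations of $3$-manifolds. We give a proof that needs no three-dimensional topology. The homogeneous Lyapunov functions of the cotangent lift of a gradient form a convex set of open books, and we join each of the three open books to such a set by an explicit path.
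\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface with a Riemannian metric, and $M=ST\Sigma$ is its unit tangent bundle, with points written $(x,u)$. Functions on $\Sigma$ are also regarded as functions on $M$.

A \emph{divide} $P\subset\Sigma$ is a finite union of immersed circles in general position. It is \emph{admissible} if it is connected and its complementary regions are discs, colored black and white like a chessboard. A Morse function $f$ is \emph{adapted} to $P$ if it vanishes exactly on $P$, is positive on the black regions and negative on the white ones, and has as its critical points the double points of $P$ (the \emph{saddles}) and one extremum in each region (the \emph{centers}). Such a function is automatically ordered.

An admissible divide is \emph{convex} if it consists of closed geodesics, is met by every geodesic within a bounded time, and its regions are foliated by concentric curves of nowhere vanishing curvature.

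An \emph{open book} on $M$ consists of a link $B$, the binding, and a fibration $\theta:M\setminus B\to S^1$ that is the angular coordinate in a tubular neighborhood $D^2\times B$. Its \emph{pages} are the closures of the fibers. Two open books are \emph{isotopic} if some diffeomorphism isotopic to the identity carries one binding and fibration to the other.

\begin{theorem}[Dehornoy--Ozbagci {\cite[Theorem 1.1]{DO}}]\label{thm:main}
Let $P\subset\Sigma$ be an admissible divide and let $f$ be a Morse function adapted to $P$. The following open books are isotopic.

{\em (1) (A'Campo \cite{A} \& Ishikawa \cite{I})} The open book given by the argument of the complexification $f_\C$ of $f$.

{\em (2) (Giroux \cite{G1})} The open book induced by a contact Morse function $f_\xi$ built from $f$.

{\em (3) (Birkhoff \cite{B} \& Fried \cite{F})} When $P$ is convex, the geodesic open book, whose binding is the lift of $P$ and whose pages are Birkhoff sections of the geodesic flow.

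Their isotopy class is independent of $f$, of the metric and of the auxiliary choices.
\end{theorem}

The proof in \cite{DO} rests on the criterion that an open book is determined up to isotopy by a single page \cite[Proposition 1.2]{DO}, which is deduced there from a theorem of Roussarie \cite{R}. This criterion is deep. For disc pages in $S^3$, together with Smale's theorem on the disc \cite{Sm}, it yields Cerf's theorem that $\mathrm{Diff}^+(S^3)$ is connected \cite{C}.

We replace it by the convexity of an inequality. A vector field $X$ on $\Sigma$ gives a function $H_X=\langle X,u\rangle$ on $M$ and a first order operator $D_X$ with $D_XH_X=0$. Every solution $F$ of
\[
D_XF>0
\]
defines an open book $\arg(F+iH_X)$. The inequality is convex in $F$ and open in $X$, so the isotopy class of this open book does not depend on $F$ and is locally constant in $X$. The open book (1) has this form, possibly after a correction away from $P$. The open book (2) satisfies the weak inequality $D_XF\ge0$. The open book (3) can be linearly interpolated with an explicit solution. The only topological input is Smale's theorem, which serves to change the Morse function.

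\begin{remark}
The open books of Theorem~\ref{thm:main} are the fibrations that the three constructions produce, as specified in Sections~\ref{sec:AI}--\ref{sec:geo}. The one-page criterion, which concerns arbitrary open books, is neither used nor reproved.
\end{remark}

\subsection{Three models of the same manifold}
The metric associates with a unit vector $u$ the covector $\langle u,\cdot\rangle$ and the line $u^\perp$, cooriented by $u$. As in \cite{DO}, we identify in this way $M$ with $ST^*\Sigma$ and with the bundle $V(\Sigma)$ of cooriented lines, which carries the canonical contact structure $\xi$. Orientation conventions will not matter, because the isotopy class that we obtain is invariant under $\theta\mapsto-\theta$.

\subsection{Earlier work}
The surfaces of section in (3) go back to Birkhoff \cite{B} and were taken up by Fried \cite{F}. The contact Morse function in (2) appears in \cite{G1}; the associated open book is described by Massot \cite{M}, and the general construction by Sackel \cite{Sa}. The map in (1) was introduced by A'Campo \cite{A} for the disc and by Ishikawa \cite{I} for other surfaces. That the three open books have pages in common is the observation of \cite{DO}.

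The work closest to our method is Giroux's recent paper \cite{G2}. It extends a Morse function to a Lefschetz fibration on the cotangent bundle, with imaginary part $H_X$ and with real part a Lyapunov function homogeneous near infinity, and it presents this fibration as a filling of the open book (2). The use of such Lyapunov functions is therefore his idea. It is a case of the description of supporting open books by pairs of contact vector fields, suggested by Giroux and established by Gironella \cite{Gir}. Our contribution is to use these functions to compare (1), (2) and (3), for an arbitrary metric. Lemma~\ref{lem:moser} is Moser's path method \cite{Mo}, and Lemma~\ref{lem:interp} adapts to open books the classical remark that fibrations transverse to a common flow can be averaged.

\medskip
\noindent{\bf Outline of the paper:} Sections~\ref{sec:AI}, \ref{sec:Gi} and~\ref{sec:geo} recall the three constructions and record the local facts that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

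\section{The complexified Morse function}\label{sec:AI}

For $f$ adapted to $P$, let $f'=df_x(u)$ and $f''=\nabla^2f_x(u,u)$ be the first two derivatives of $f$ along geodesics. Let $\Gamma\subset M$ be the union of the fibers over the saddles.

\begin{lemma}\label{lem:O}
The function $|\nabla f|^2-ff''$ vanishes on $\Gamma$. It is positive off $\Gamma$ over some open neighborhood $O$ of $P\cup\Crit f$.
\end{lemma}

\begin{proof}
Over an edge of $P$ we have $f=0$ and $\nabla f\neq0$, and over a center $ff''<0$. At a saddle, choose normal coordinates with $f=\frac12(ax_1^2-bx_2^2)+O(|x|^3)$ and $a,b>0$. Then $-b\le f''\le a$ up to $O(|x|)$. Hence $ff''\le\frac12(a^2x_1^2+b^2x_2^2)+O(|x|^3)$, whereas $|\nabla f|^2=a^2x_1^2+b^2x_2^2+O(|x|^3)$.
\end{proof}

Take Morse charts small enough to lie in $O$, and a cut-off function $\chi$ supported in them and equal to $1$ near $\Crit f$. With $d^2f$ the Hessian in these charts, set
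\[
f_\C(x,u)=f(x)+i\eta\,df_x(u)-\tfrac12\eta^2\chi(x)\,d^2f_x(u,u).
\]
The \emph{A'Campo--Ishikawa open book} is the map $\arg f_\C$ on $M$, for small $\eta>0$ \cite[Theorem 2.2]{DO}.

The function $q=f/|\nabla f|$ on $\Sigma^*=\Sigma\setminus\Crit f$ will be useful. For $u=\nabla f/|\nabla f|$ one has $|\nabla f|^2-ff''=|\nabla f|\,dq(\nabla f)$, so
\begin{equation}\label{eq:acute}
dq(\nabla f)>0\quad\text{on }O\cap\Sigma^*.
\end{equation}

\begin{remark}\label{rem:q}
The construction presupposes that $q$ has no critical point, a condition not mentioned in \cite{DO}. Indeed, outside $O$ we have $f_\C=|\nabla f|(q+i\eta\cos\gamma)$, where $\gamma$ is the angle from $\nabla f$ to $u$. So $\arg f_\C$ has a critical point over each critical point of $q$, whatever $\eta$ is. This happens on the round sphere if $f$ is a function of the latitude $t$ that equals $e^t$ on a band.

Proposition~\ref{prop:AI} shows that the condition is also sufficient, so it covers every case in which the open book (1) exists. The condition can always be achieved by replacing $f$ with $\tanh(Kf)$ for large $K$. This replaces $q$ with $\sinh(2Kf)/(2K|\nabla f|)$, which increases along $\nabla f$ by Lemma~\ref{lem:grad}(a), applied at $u=\nabla f/|\nabla f|$.
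\end{remark}

\section{The contact lift of a pseudo-gradient}\label{sec:Gi}

The flow of a vector field $X$ on $\Sigma$ acts on covectors $p$ and preserves $p(X)$. Its action on rays of covectors defines a contact vector field $\hX$ on $M$. A function $F$ on $M$ has a homogeneous extension $|p|F$ to nonzero covectors. Let $D_XF$ be the derivative of this extension along the lifted flow, restricted to $M$. Since $\log|p|$ decreases at the rate $\mu=\langle\nabla_uX,u\rangle$, we have
\begin{equation}\label{eq:D}
D_XF=\hX F-\mu F,\qquad D_XH_X=0,\qquad\text{where }H_X=\langle X,u\rangle .
\end{equation}
If the zeros of $X$ are nondegenerate, then $0$ is a regular value of $H_X$: differentiate along the fiber where $X\ne0$, and along the base where $X=0$. The surface $C=H_X^{-1}(0)$ is the characteristic surface of $\hX$.

We call $X$ a \emph{pseudo-gradient} of $f$ if $Xf\ge c|df|^2$ for some $c>0$. Its zeros are then the critical points of $f$, and they are nondegenerate. Construction (2) starts from the following result.

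\begin{theorem}[{\cite[Exemple I.4.8]{G1}, \cite[Section 2]{M}}]\label{thm:fxi}
Let $f$ be adapted to $P$, and let $X$ be a pseudo-gradient of $f$ whose linearization at each zero has real and simple eigenvalues. By modifying $f$ near the critical fibers, one obtains a Morse function $f_\xi$ on $M$ with pseudo-gradient $\hX$, which is negative at its critical points of index $0$ and $1$ and positive at the others.
\end{theorem}

\begin{definition}\label{def:Gi}
Put $L=f_\xi^{-1}(0)$. A \emph{Giroux open book} is an open book with binding $L\cap C$, such that $L\cup C$ is a union of four pages and $\hX$ is transverse to the interior of every page not contained in $C$.
\end{definition}

The four pages are those of \cite[Theorem 3.2]{DO}. The transversality describes the remaining pages in Giroux's construction. There each side of $L$ is a product $W\times I$ of a page and an interval, on which $\hX$ is the sum of $s\partial_s$ and a vector field on $W$ \cite[Section 8]{Sa}. A formula for a Giroux open book appears in the proof of Proposition~\ref{prop:Gi}.

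\section{Convex divides and the geodesic flow}\label{sec:geo}

Suppose that $P$ is convex. As in \cite[proof of Lemma 5.6]{DO}, the concentric curves are understood to be the level curves of a Morse function adapted to $P$. We call it $f$ in this section, although it need not be the function of Theorem~\ref{thm:main}.

Let $R$ be the geodesic vector field, so that $Rf=f'$ and $Rf'=f''$. The unit vectors tangent to $P$ form the link $B_P=\{f=f'=f''=0\}$. Birkhoff's section $S^\bullet$ is the closure of the set $\{f'=0,\ f>0\}$ of vectors tangent to the level curves in the black regions. A \emph{geodesic open book} is any open book with binding $B_P$ that has $S^\bullet$ as a page and whose pages have interiors transverse to $R$.

\begin{lemma}\label{lem:convex}
{\em (a)} We have $ff''<0$ wherever $f'=0$ and $f\ne0$.

{\em (b)} On some open neighborhood $U$ of $\Gamma$ we have $f'^2-ff''\ge c(f^2+f'^2)$, with $c>0$.
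\end{lemma}

\begin{proof}
(a) Over a region, the set $\{f'=0\}$ is connected. On it, $ff''<0$ over the center, and elsewhere $|f''|$ is $|\nabla f|$ times the curvature of a level curve, hence nonzero.

(b) Write $f=y_1y_2$ in a Morse chart. The curve $y_j=0$ is a geodesic, so $y_j''$ vanishes on the regular level $\{y_j=y_j'=0\}$. Thus $|y_j''|\le c_1(|y_j|+|y_j'|)$, and $y_j'^2-y_jy_j''\ge\frac12y_j'^2-c_2y_j^2$. With $T=y_2^2y_1'^2+y_1^2y_2'^2$ we get
\[
f'^2-ff''=y_2^2(y_1'^2-y_1y_1'')+y_1^2(y_2'^2-y_2y_2'')\ge\tfrac12T-2c_2f^2 .
\]
Now $f'^2\le2T$ and $f^2(y_1'^2+y_2'^2)\le(y_1^2+y_2^2)T$. As $y_1'^2+y_2'^2$ is bounded below, $f^2=o(T)$ near $\Gamma$, and the claim follows.
\end{proof}

\section{Isotopy of the open books}\label{sec:proof}

We construct an isotopy class $\ob(P)$ and then show, in Propositions~\ref{prop:AI}, \ref{prop:Gi} and~\ref{prop:geo}, that it contains the open books (1), (2) and (3).

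\subsection{Two criteria for isotopy}

Call a map $\Phi:M\to\C$ \emph{regular} at a point if the real linear map $(v,a)\mapsto d\Phi(v)+a\Phi$, from $TM\oplus\R$ to $\C$, is onto at that point. This is a $C^1$-open condition. It says that $\Phi$ is a submersion where it vanishes and that $\arg\Phi$ is a submersion elsewhere. So a map that is regular everywhere defines an open book $\arg\Phi$ with binding $\Phi^{-1}(0)$, and every open book arises in this way.

\begin{lemma}\label{lem:moser}
The open books defined by a smooth path $\Phi_t$ of regular maps are isotopic.
\end{lemma}

\begin{proof}
By surjectivity, the equation $\dot\Phi_t+d\Phi_t(Z_t)+a_t\Phi_t=0$ has a smooth solution $(Z_t,a_t)$. If $\psi_t$ is the flow of $Z_t$, then $\Phi_t\circ\psi_t$ is a positive multiple of $\Phi_0$.
\end{proof}

We need one local fact. Let $(re^{i\varphi},z)$ be coordinates around a curve $\{r=0\}$, and let $\Psi=A(z)(re^{i\varphi})+O(r^2)$, with $A(z)$ real linear and invertible. Then
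\begin{equation}\label{eq:turn}
|\Psi|^2\,\partial_\varphi\arg\Psi=r^2\det A(z)+O(r^3),
\end{equation}
so $\arg\Psi$ is strictly monotone along small meridians.

\begin{lemma}\label{lem:interp}
Let $\theta_0,\theta_1$ be open books with the same binding $B$ and with $\theta_0^{-1}(0)=\theta_1^{-1}(0)$. If at each point of $M\setminus B$ some tangent vector has negative image under both $d\theta_0$ and $d\theta_1$, then the open books are isotopic.
\end{lemma}

\begin{proof}
Off the common page, take the values of $\theta_j$ in $(0,2\pi)$. The two maps coorient that page in the same way, so $\theta_t=(1-t)\theta_0+t\theta_1$ is a smooth circle-valued map. By hypothesis it is a submersion. It remains to correct it near $B$.

Let $\Phi_j$ be a regular map defining $\theta_j$, put $\Phi_t=(1-t)\Phi_0+t\Phi_1$, and use coordinates around $B$ in which $\Phi_0=re^{i\varphi}$. The linear part of $\Phi_1$ preserves the positive real ray and its coorientation, so it is triangular with positive diagonal. The same then holds for every $\Phi_t$. By \eqref{eq:turn}, in a thin tube around $B$ both $\arg\Phi_t$ and $\theta_t$ increase strictly from $0$ to $2\pi$ along each meridian. So does $\beta\arg\Phi_t+(1-\beta)\theta_t$, where $\beta(r)$ is a cut-off function supported in the tube and equal to $1$ near $B$. These maps join $\theta_0$ to $\theta_1$ and equal $\arg\Phi_t$ near $B$. They are therefore the arguments of a smooth path of regular maps, and Lemma~\ref{lem:moser} applies.
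\end{proof}

\subsection{Lyapunov functions}

Let $X$ be a vector field on $\Sigma$ with nondegenerate zeros. A function $F$ on $M$ is \emph{Lyapunov} for $X$ if $D_XF>0$ everywhere.

\begin{lemma}\label{lem:lyap}
The map $F+iH_X$ is regular wherever $D_XF>0$. If $X$ has a Lyapunov function $F$, then the isotopy class $\ob(X)$ of $\arg(F+iH_X)$ depends neither on $F$ nor on the metric. It is constant along any smooth path of such vector fields.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the pair $(v,a)=(\hX,-\mu)$ is sent to the real number $D_XF\neq0$. Some other pair has an image with nonzero imaginary part, since $0$ is a regular value of $H_X$. This proves regularity. The Lyapunov functions of $X$ form a convex set, and each of them is Lyapunov for all fields $C^1$-close to $X$, so Lemma~\ref{lem:moser} applies. The metric plays no role, since everything can be expressed by homogeneous functions on $T^*\Sigma$.
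\end{proof}

For $K>0$ put
\[
h=\frac{\sinh(Kf)}{K},\qquad \tau=\frac{\tanh(Kf)}{Kf},\qquad\text{so that }0<\tau\le1\text{ and }|\tau f|\le\frac1K .
\]

\begin{lemma}\label{lem:grad}
Let $f$ be adapted to $P$, let $X=\nabla f$, and let $k$ be any function on $M$ equal to $-f''$ on $\Gamma$.

{\em (a)} For large $K$, the function $D_Xh$ vanishes on $\Gamma$ and is positive elsewhere.

{\em (b)} We have $D_Xk>0$ on $\Gamma$.

Consequently $h+\e k$ is Lyapunov for $X$ when $K$ is large and then $\e>0$ is small.
\end{lemma}

\begin{proof}
Here $H_X=f'$ and $\mu=f''$, so $D_Xf=|\nabla f|^2-ff''$ and
\[
D_Xh=\cosh(Kf)\,\bigl(|\nabla f|^2-\tau ff''\bigr).
\]
The bracket equals $(1-\tau)|\nabla f|^2+\tau D_Xf$, which by Lemma~\ref{lem:O} is positive over $O$ off $\Gamma$. Outside $O$ it is positive for large $K$, because $|\tau f|\le1/K$.

Over a saddle with Hessian $A$, the lifted flow is $\dot p=-Ap$ and the extension of $k$ is $-\langle Ap,p\rangle/|p|$. Hence $D_Xk=2|Au|^2-\langle Au,u\rangle^2>0$.

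Finally, $D_X(h+\e k)>0$ for all $\e>0$ on a fixed neighborhood of $\Gamma$, and for small $\e$ on its compact complement.
\end{proof}

The next fact about surfaces is standard.

\begin{lemma}\label{lem:conn}
Any two Morse functions $f_0,f_1$ adapted to $P$ are joined by a smooth path of adapted functions.
\end{lemma}

\begin{proof}
The quotient $f_1/f_0$ extends to a smooth positive function $e^g$, as one sees in Morse charts. Take a cut-off function $\beta$ supported in $[-\delta,\delta]$, equal to $1$ near $0$, with $|s\beta'(s)|\le\delta$. The function $f_0\exp(t\beta(f_0)g)$ has logarithmic differential $(1+tgf_0\beta')\,df_0/f_0+t\beta\,dg$, and $|df_0/f_0|$ tends to infinity at $P$. So it is adapted for all $t\in[0,1]$ if $\delta$ is small. We may thus assume that $f_0=f_1$ near $P$.

In each region, take a disc bounded by a common level curve close to $P$. After reparametrizing the values of $f_1$ inside it, the two functions have the same extremal value $m$. By the Morse lemma and the gradient flow, each becomes $m\pm r^2$ in suitable oriented coordinates on the disc. As $\mathrm{Diff}^+(S^1)$ is connected, the two coordinate systems can be made to agree near the boundary. So $f_1=f_0\circ\psi$, where $\psi$ is a diffeomorphism of the disc equal to the identity near the boundary. The group of such diffeomorphisms is connected \cite{Sm}.
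\end{proof}

Metrics form a convex set. By Lemmas~\ref{lem:lyap}, \ref{lem:grad} and~\ref{lem:conn}, the class $\ob(\nabla f)$ is therefore the same for all adapted functions and all metrics. We call it $\ob(P)$.

This class is invariant under $\theta\mapsto\pm\theta+\text{const}$. For the constant, use the path $e^{is}\Phi$. For the sign, take $k=-f''$. Then $u\mapsto-u$, which is isotopic to the identity by rotation of the fibers, conjugates the values of $h+\e k+if'$.

\subsection{Comparing the three fibrations}

\begin{proposition}\label{prop:AI}
If $q$ has no critical point, then $\arg f_\C$ is an open book in $\ob(P)$ for all small $\eta>0$.
\end{proposition}

\begin{proof}
Put $X=\nabla f$, $k=-\chi\,d^2f(u,u)$ and $\e=\eta^2/2$. Then $f_\C=f+\e k+i\eta H_X$, and $k=-f''$ on $\Gamma$. Rescaling the imaginary part preserves regularity, so it suffices to treat $f+\e k+iH_X$. If $D_Xf>0$ off $\Gamma$, then $f+\e k$ is Lyapunov by Lemma~\ref{lem:grad}(b), and we are done. We reach this situation by rotating $X$ and rescaling $f$.

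The angle from $X$ to $\nabla q$ is acute on $O\cap\Sigma^*$ by \eqref{eq:acute}. Its real lift near $P$ extends over each punctured region, since the latter is an annulus. Cutting off inside $O$, we get $\alpha:\Sigma\to\R$, zero near $P$ and a multiple of $2\pi$ near each center, such that the rotated field $Y=e^{i\alpha}X$ satisfies $Yq>0$ on $\Sigma^*$. We have $Y=X$ on an open neighborhood $O'\subset O$ of $P\cup\Crit f$.

The function $|q|$ tends to $0$ at $P$ and to $\infty$ at the centers. Let $\sigma$ be a nondecreasing function of $|q|$, zero near $0$ and constant near $\infty$, with positive derivative on the compact set $|q|(\Sigma\setminus O')$. Then $f\,Y\sigma\ge0$, strictly outside $O'$. So for large $K$, the function $\ell=e^{K\sigma}f$ satisfies
\[
D_Y\ell=e^{K\sigma}(D_Yf+Kf\,Y\sigma)>0\ \text{ off }\Gamma,\qquad
Y\ell=e^{K\sigma}(Yf+Kf\,Y\sigma)>0\ \text{ on }\Sigma^*.
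\]
By the first inequality, $\ell+\e k$ is Lyapunov for $Y$ when $\e$ is small. By the second, $\ell$ is adapted to $P$ and $Y$ is its gradient for some metric, obtained by patching local ones. Thus $\ell+\e k+iH_Y$ represents $\ob(P)$.

Now follow the path $f+iH_{e^{is\alpha}X}$ and then the path $e^{sK\sigma}f+iH_Y$, for $0\le s\le1$. Over $\Sigma^*$ each of these maps has the form $|X|(\tilde q+i\cos\gamma)$, where $\gamma$ is an angular coordinate in the fibers and $\tilde q$ is a function of $q$ with positive derivative. It is regular there, since $d\tilde q\ne0$. Over the centers it is regular as well, since its real part is nonzero and its imaginary part vanishes transversally. Near $\Gamma$ it equals $f+iH_X$.

Add $\e k$ to all these maps. On a fixed neighborhood of $\Gamma$ they become regular, because $D_X(f+\e k)>0$ there. Elsewhere they stay regular for small $\e$. Lemma~\ref{lem:moser} concludes the proof.
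\end{proof}

\begin{proposition}\label{prop:Gi}
Every Giroux open book belongs to $\ob(P)$.
\end{proposition}

\begin{proof}
Let $X$ and $f_\xi$ be as in Theorem~\ref{thm:fxi}. At a zero of $\hX$, the number $\mu$ is an eigenvalue of $X$. If $\nu$ is the other one, the eigenvalues of $\hX$ are $\mu$, $\nu$ and $\mu-\nu$. The index of $f_\xi$, which counts the negative ones, is at most $1$ if $\mu>0$ and at least $2$ if $\mu<0$. So $\mu f_\xi<0$ near the zeros of $\hX$, while $\hX f_\xi>0$ away from them. Hence, for large $K$,
\[
D_X\sinh(Kf_\xi)=\cosh(Kf_\xi)\bigl(K\,\hX f_\xi-\mu\tanh(Kf_\xi)\bigr)>0 .
\]
Thus $\ob(X)$ is defined, and it contains the Giroux open book $\arg(\sinh(Kf_\xi)+iH_X)$.

Let $X_1$ be the gradient of $f$ for a metric equal to $\pm d^2f$ at the centers, so that its linearization there is scalar. For $t<1$, the pseudo-gradient $(1-t)X+tX_1$ still has real and simple eigenvalues; at the saddles this is automatic. So every field of this path has a Lyapunov function, and $\ob(X)=\ob(X_1)=\ob(P)$.

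Now let $\Phi$ be a regular map defining any Giroux open book. Being smooth, each of $C$ and $L$ consists of two opposite pages. After a rotation of $\Phi$, its imaginary part vanishes exactly on $C$, and transversally, so we may rescale to get $\Phi=F+iH_X$. Likewise $F-cH_X$ is a nowhere zero multiple of $f_\xi$ for some constant $c$. Replacing $F$ with $-F$ if necessary, it is a positive multiple, and then $D_XF=\hX(F-cH_X)>0$ on $L$. By \eqref{eq:D},
\[
|\Phi|^2\,\hX(\arg\Phi)=-H_X\,D_XF,
\]
so transversality means that $D_XF\ne0$ off $C$. Each component of $M\setminus C$ meets $L$. Hence $D_XF\ge0$ on $M$. If $F_1$ is Lyapunov, then so is $(1-t)F+tF_1$ for all $t\in(0,1]$, and Lemma~\ref{lem:moser} puts $\arg\Phi$ in $\ob(X)$.
\end{proof}

\begin{proposition}\label{prop:geo}
If $P$ is convex, every geodesic open book $\theta$ belongs to $\ob(P)$.
\end{proposition}

\begin{proof}
We may assume that $S^\bullet$ is the page $\theta=0$ and that $R\theta<0$. Take $f$ and $U$ as in Section~\ref{sec:geo}. Put $k=-\chi f''$, where the cut-off function $\chi:M\to[0,1]$ is supported in $U$ and equals $1$ near $\Gamma$. For $K$ large and $\e$ small, the map
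\[
\Phi=F+if',\qquad F=h+\e k,
\]
represents $\ob(P)$ by Lemma~\ref{lem:grad}. On the surface $\{f'=0\}$, the function $F$ has the sign of $f$ where $f\ne0$, by Lemma~\ref{lem:convex}(a). It equals $-\e f''$ on $\Gamma$ and vanishes on $B_P$. So $\arg\Phi$ has binding $B_P$, and its page $\arg\Phi=0$ is $S^\bullet$. Put
\[
\omega=f'\,dF-F\,df'=-|\Phi|^2\,d\arg\Phi .
\]
By Lemma~\ref{lem:interp}, it suffices to find at each point of $M\setminus B_P$ a vector on which $d\theta<0$ and $\omega>0$. We distinguish three zones.

\emph{Near the binding, outside $U$.} Along $B_P\setminus U$ the functions $f,f'$ are part of a coordinate system. Let $Z=f'\partial_f-f\partial_{f'}$. By \eqref{eq:turn}, $Z\theta$ does not vanish off $B_P$ in a thin open tube $N$ around $B_P\setminus U$. It is negative, since $Z$ and $R$ both decrease $f'$ along $S^\bullet$. On $N\setminus U$ we have $F=h$, so $\omega(Z)=\cosh(Kf)f'^2+fh>0$ off $B_P$, for every $K$.

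\emph{Outside $U\cup N$.} Again $F=h$, so $\omega(R)=\cosh(Kf)(f'^2-\tau ff'')$. On this compact set, $f'=0$ implies $f\neq0$, hence $ff''<0$. So $\omega(R)>0$ near $\{f'=0\}$ for every $K$, and on the rest for large $K$, as $|\tau f|\le1/K$. Fix such a $K$.

\emph{In $U$.} Here
\[
\omega(R)=\cosh(Kf)\bigl((1-\tau)f'^2+\tau(f'^2-ff'')\bigr)+\e\bigl(\chi f''^2+f'\,Rk\bigr).
\]
By Lemma~\ref{lem:convex}(b), the first term is at least $c_1(f^2+f'^2)$ for some $c_1>0$. The map $(f,f',k)$ vanishes exactly on $B_P$. It has rank two there, since $df$ and $df'$ are independent off $\Gamma$, and $df'$ and $dk$ are independent on $\Gamma$. As $R$ is tangent to $B_P$, the function $Rk$ vanishes on $B_P$, so $|Rk|\le c_2(|f|+|f'|+|k|)$. Together with $\chi f''^2\ge k^2$, this gives
\[
\omega(R)\ge c_1(f^2+f'^2)+\e\bigl(\tfrac12k^2-c_3(f^2+f'^2)\bigr),
\]
which is positive off $B_P$ for small $\e$.
\end{proof}

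Propositions~\ref{prop:AI}, \ref{prop:Gi} and~\ref{prop:geo} place all three open books in the class $\ob(P)$, whatever the choices made. This proves Theorem~\ref{thm:main}. \qed

\end{document}
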